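\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[cm]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bA}{\overline{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\nm}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

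\title[Sharp rates for the finite-volume invariant measure]{Sharp convergence rates for the finite-volume invariant measure\\ of a viscous stochastic scalar conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic conservation laws, invariant measure, finite-volume schemes, Wasserstein distance}
\subjclass[2020]{60H15, 60H35, 65M08, 65M15}

\begin{document}

\begin{abstract}
We consider a viscous scalar conservation law on a torus of any dimension, driven by an additive noise which is white in time and has bounded pointwise variance. It is discretised by a monotone finite-volume scheme with mesh size $1/N$ and by the split-step backward Euler method with time step $\tau$. The flux is only locally Lipschitz continuous with polynomial growth, and the noise may be degenerate. We prove upper and lower bounds on the Wasserstein distances, of every order $p\geq2$, between the discrete and the exact invariant measures. There is no smallness condition and no relation between $N$ and $\tau$. The order in space is exactly one for every nonzero noise, and the total error is $O(1/N+\tau)$ if and only if the noise takes its values in $H^1$. This gives sharp rates, under weaker assumptions, in a convergence theorem of Boyaval, Martel and Reygner.
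\end{abstract}

\maketitle

\section{Introduction}

\subsection{The randomly forced equation}

Let $d\geq1$, $\nu>0$ and $\T^d=\R^d/\Z^d$. This paper is concerned with the equation
\begin{equation}\label{SPDE}
\dd u=\big(-\dv A(u)+\nu\Delta u\big)\dd t+\dd W(t),\qquad W=\sum_{k\geq1}g^kW^k,\qquad x\in\T^d,
\end{equation}
where $A:\R\to\R^d$ and the $W^k$ are independent Brownian motions. For $d=1$, Boyaval, Martel and Reygner~\cite{BMR} proved that the invariant measure of a finite-volume scheme converges to that of~\eqref{SPDE} when first the time step, and then the mesh size, go to zero. Our purpose is to find the rate of this convergence.

\subsubsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\T^d)$. For a random function or vector field $X$, we set $\nm{X}_p=\E[\|X\|^p]^{1/p}$. The Wasserstein distance $W_p$ between two laws on $L^2(\T^d)$ is the infimum of $\nm{X-X'}_p$ over their couplings $(X,X')$. Solutions to~\eqref{SPDE} are mild solutions with continuous paths in the space $E_\infty$ of continuous functions with zero mean.

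\subsubsection{Assumption on the noise}
\begin{assumption}[On $(g^k)_{k\geq1}$]\label{ass:g}
The functions $g^k$ have zero mean, and $\sum_kg^k(x)^2\leq\sD<+\infty$ for almost every $x$.
\end{assumption}
We also set $\sD_1=\sum_k\|\nabla g^k\|^2\in[0,+\infty]$. This quantity is not assumed to be finite.

\subsection{Space discretisation}

Let $N\geq1$ and $h=1/N$, and divide $\T^d$ into $N^d$ cubic cells of side $h$. A \emph{grid function} is a function which is constant on each cell. We denote by $E_N$ the space of grid functions with zero mean, and by $\Pi_N$ the operator of averaging over cells. With $(\mathbf e_j)$ the canonical basis of $\R^d$, we put
\[
D_j^\pm f=\pm N\big(f(\cdot\pm h\mathbf e_j)-f\big),\qquad \nabla_N=(D_j^+)_j,\qquad \dv_N\phi=\sum_jD_j^-\phi_j,\qquad\Delta_N=\dv_N\nabla_N.
\]

\begin{assumption}[On $A$ and the numerical flux]\label{ass:A}
There are $\sL\geq1$, an integer $\sm\geq1$ and functions $\bA_1,\dots,\bA_d:\R^2\to\R$ with the following properties.
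\begin{itemize}
\item[(i)] Consistency: $\bA_j(y,y)=A_j(y)$.
\item[(ii)] Monotonicity: $\bA_j$ is nondecreasing in its first variable and nonincreasing in its second.
\item[(iii)] Growth: for all $s>0$, $\bA_j$ is $\sL(1+s)^{\sm}$-Lipschitz continuous in each variable on $[-s,s]^2$.
\end{itemize}
\end{assumption}
The Engquist--Osher and Godunov fluxes qualify as soon as $A$ is locally Lipschitz continuous and $A'$ grows at most polynomially. Without loss of generality, $A(0)=0$. The semi-discrete scheme is the SDE in $E_N$
\begin{equation}\label{SD}
\dd X=b_N(X)\dd t+\Pi_N\dd W,\qquad b_N(f)=-\dv_NF_N(f)+\nu\Delta_Nf,\qquad F_N(f)_j=\bA_j\big(f,f(\cdot+h\mathbf e_j)\big).
\end{equation}

\subsection{Space and time discretisation}

Let $\tau\in(0,1]$, $t_n=n\tau$ and $\xi_n=\Pi_N(W(t_n)-W(t_{n-1}))$. The split-step scheme is
\begin{equation}\label{SS}
U_{n+\frac12}=U_n+\tau b_N(U_{n+\frac12}),\qquad U_{n+1}=U_{n+\frac12}+\xi_{n+1}.
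\end{equation}
Its error will be expressed through the following modulus, which only involves the noise:
\begin{equation}\label{omega}
\omega_N(\tau)^2=\tau\sum_k\big\langle\Pi_Ng^k,(I-S)\Pi_Ng^k\big\rangle,\qquad S=(I-\tau\nu\Delta_N)^{-1}.
\end{equation}
Since $0\leq I-S\leq I$, $I-S\leq-\tau\nu\Delta_N$ and $\|\nabla_N\Pi_Nf\|\leq\|\nabla f\|$, we have
\begin{equation}\label{omegabound}
\omega_N(\tau)\leq\min\big(\sqrt{\sD\tau},\ \tau\sqrt{\nu\sD_1}\big).
\end{equation}

\subsection{Main results}

Assumptions~\ref{ass:g} and~\ref{ass:A} are in force throughout. Positive constants denoted by $c$ and $C$ depend only on $d,\nu,\sD,\sL,\sm$ and on the exponents of the moments under consideration. In particular, they never depend on $N$ or $\tau$. We always take $p\in[2,+\infty)$.

\begin{theorem}[Invariant measures]\label{thm:IM}
The dynamics~\eqref{SPDE}, \eqref{SD} and~\eqref{SS} are well posed. They have unique invariant measures, denoted by $\mu$, $\mu_N$ and $\mu_{N,\tau}$, which have finite moments of all orders in $L^2(\T^d)$. If $U_0=0$, then
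\begin{equation}\label{relax}
W_p\big(\mathrm{Law}(U_n),\mu_{N,\tau}\big)\leq C\e^{-cn\tau},\qquad n\geq0.
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}[Rates of convergence]\label{thm:main}
For all $N\geq1$ and $\tau\in(0,1]$,
\begin{gather}
W_p(\mu_N,\mu)\leq\frac CN,\label{space}\\
c\,\omega_N(\tau)-C\tau\leq W_p(\mu_{N,\tau},\mu_N)\leq C\big(\omega_N(\tau)+\tau\big).\label{time}
\end{gather}
If the $g^k$ are not all zero, there is $c_*>0$, which depends on the equation but not on $N$ or $\tau$, such that $W_p(\mu_N,\mu)\geq c_*/N$ and
\begin{equation}\label{total}
c_*\Big(\frac1N+\big(\omega_N(\tau)-C\tau\big)_+\Big)\leq W_p(\mu_{N,\tau},\mu)\leq C\Big(\frac1N+\omega_N(\tau)+\tau\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Characterisation of order one]\label{cor}
If $\sD_1<+\infty$, then for all $N\geq1$ and $\tau\in(0,1]$,
\[
W_p(\mu_{N,\tau},\mu_N)\leq C(1+\sqrt{\sD_1})\,\tau,\qquad W_p(\mu_{N,\tau},\mu)\leq C\Big(\frac1N+(1+\sqrt{\sD_1})\,\tau\Big).
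\]
If $\sD_1=+\infty$, then $\tau^{-1}\liminf_{N\to\infty}W_p(\mu_{N,\tau},\mu)\to+\infty$ as $\tau\to0$.
\end{corollary}

\begin{remark}[Comparison with~\cite{BMR}]
Theorem~1.7 of~\cite{BMR} states that $\lim_N\lim_{\tau}\mu_{N,\tau}=\mu$ in $W_2$. It assumes $d=1$, $A\in C^2$, $\bA\in C^1$ and $\sum_k\|g^k\|_{H^2}^2<+\infty$, in addition to consistency, monotonicity and polynomial growth. These hypotheses imply ours, with $\sD_1<+\infty$. So Corollary~\ref{cor} gives the rate $1/N+\tau$ in the whole setting of that paper. There, the rate $1/N$ was sketched for globally Lipschitz continuous fluxes with a small Lipschitz constant. Order one in time was computed for $A=0$, and observed numerically for the weak error of the Burgers equation.
\end{remark}

\begin{remark}[Scope]
One might hope for $W_p(\mu_{N,\tau},\mu)\asymp1/N+\tau$ whenever $0<\sD_1<+\infty$. We show in Section~\ref{s:ex} that, for every flux, this holds for some smooth noise, but that it is false in general. Hence the term $-C\tau$ in the lower bounds cannot be deleted. We also show that~\eqref{space} fails without a growth condition. We do not treat fluxes between polynomial and Gaussian growth, and we do not track the dependence of the constants on $\nu$.
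\end{remark}

The proof compares stationary solutions driven by the same noise. The difference of two solutions solves a discrete Fokker--Planck equation. We show that this equation strictly contracts the $L^1$ norm on a positive proportion of unit time intervals, uniformly in $N$ and $\tau$. This bounds the error by a consistency defect with no exponential Gr\"onwall factor, which is why no smallness is needed. The defect in time contains the quadrature error of a merely Lipschitz continuous function of a degenerate diffusion. We write it as the sum of a martingale increment, a coboundary and a small remainder. The lower bound in time comes from an excess of variance which the scheme produces in each Fourier mode.

\subsection{Review of literature}

The one-dimensional equation was studied by Martel and Reygner~\cite{MR}. Solutions with a flux of polynomial growth in any dimension were constructed, under Dirichlet conditions, by Gy\"ongy and Rovira~\cite{GR}. Unique ergodicity on $\T^d$ for polynomial fluxes was proved by Peng and Su~\cite{PS} under a H\"ormander-type condition. The idea that positivity of the linearised equation makes the $L^1$ contraction strict goes back to Sinai~\cite{Si}; see Djurdjevac and Rosati~\cite{DR} and Djurdjevac and Shirikyan~\cite{DS}. We obtain a discrete version of it from the logarithmic estimate of Nash and Moser~\cite{Na,Mo}, and iterate it with the weights of Hairer and Mattingly~\cite{HM}.

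Strong rates on bounded time intervals for the stochastic Burgers equation are proved in~\cite{HJLP,LXZ,CS}. The closest of these works to ours is that of Cui and Sun~\cite{CS}. They bound the $L^1$ error polynomially in the transport coefficient and then pass to $L^2$ by interpolation. Step~1 of Lemma~\ref{lem:contr} and Step~3 of Proposition~\ref{prop:stab} are discrete counterparts of that argument. Long-time error bounds for other semilinear SPDEs with non-globally Lipschitz continuous drift can be found in~\cite{HOS,QW}. We know of no published rate for the invariant measure of~\eqref{SS} beyond those of~\cite{BMR}.

Reducing the error of an Euler scheme to a quadrature problem is classical for SDEs with irregular drift~\cite{NS}, and first-order quadrature estimates for nonsmooth functions appear in~\cite{Al}. Our decomposition is of the type introduced by Gordin~\cite{Go}. Lemma~\ref{lem:MR} is a stationary form of the maximal regularity theorem of de Simon~\cite{dS}.

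\subsection{Outline of the paper}

Section~\ref{s:est} contains the a priori estimates and Section~\ref{s:stab} the stability estimate. The errors in space and in time are treated in Sections~\ref{s:space} and~\ref{s:time}. Section~\ref{s:ex} gives the examples. Three auxiliary lemmas are proved in the Appendix.

\section{Well-posedness, invariant measures and uniform estimates}\label{s:est}

\subsection{Preliminary results}

\subsubsection{A common formulation}
We treat the three dynamics together. The parameters $(N,0)$ refer to~\eqref{SD}. The parameters $(\infty,0)$ refer to~\eqref{SPDE}, with the usual differential operators, $F_\infty(f)=A(f)$ and $\Pi_\infty=I$. In these two cases, $Y$ is the solution, $\I=\R$ and $S(t)=\e^{\nu t\Delta_N}$.

For $\tau>0$, we set $\I=\tau\Z$, $Y(t_n)=U_{n+\frac12}$ and $S(t)=S^{\lceil t/\tau\rceil}$. The symbol $\partial_t$ then denotes the backward difference $(\phi(t_n)-\phi(t_{n-1}))/\tau$. In time integrals, a function $\phi$ on $\I$ is given the value $\phi(t_n)$ on $(t_{n-1},t_n]$.

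We drop the index $N$ when no confusion can arise. In all cases, for $0<t\in\I$,
\begin{equation}\label{mild}
Y(t)=S(t)Y(0)-\int_0^tS(t-s)\dv F(Y(s))\,\dd s+\int_0^tS(t-s)\Pi\,\dd W(s).
\end{equation}

\subsubsection{Fourier modes and heat kernels}
For $m\in\Z^d\cap(-N/2,N/2]^d$, let $\varphi_m$ be the grid function equal to $\e^{2\pi\mathrm im\cdot x}$ at the centres of the cells. For $N=\infty$, it is the exponential itself. These functions are orthonormal, and
\[
-\Delta\varphi_m=\lambda_m\varphi_m,\qquad\lambda_m=4N^2\sum_j\sin^2(\pi m_j/N)\in\big[16|m|^2,4\pi^2|m|^2\big],
\]
with $\lambda_m=4\pi^2|m|^2$ if $N=\infty$. We write $\hat f_m$ for Fourier coefficients and $S_m(t)$ for the eigenvalues of $S(t)$, and we set $\gamma_m=\sum_k|\langle g^k,\varphi_m\rangle|^2$. Sums over $m$ exclude $m=0$. Parseval's identity gives the Poincar\'e and Nash inequalities
\begin{equation}\label{PN}
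\iint\big(f(x)-f(x')\big)^2\dd x\,\dd x'\leq C\|\nabla f\|^2,\qquad\Big\|f-\int f\Big\|\leq\epsilon\|\nabla f\|+C\epsilon^{-d/2}\|f\|_1\quad(\epsilon>0).
\end{equation}
For the second one, use $|\hat f_m|\leq\|f\|_1$ when $|m|\leq1/\epsilon$. The next three lemmas are proved in the Appendix.

\begin{lemma}[Heat kernel]\label{lem:kernel}
The operator $S(t)$ is the convolution with a probability density $\hk_t$. For $q\in[2d,\infty]$ with conjugate exponent $q'$,
\[
\|\hk_t-1\|_{q'}+t^{1/2}\|\nabla\hk_t\|_{q'}\leq Ct^{-d/(2q)}\e^{-ct},\qquad t>0.
\]
\end{lemma}

\begin{lemma}[Stochastic convolution]\label{lem:Z}
For $t\in\I$ and $-\infty\leq s<t$, the field $Z=\int_s^tS(t-s')\Pi\,\dd W(s')$ satisfies $\E[\|Z\|_\infty^p]+\nm{\nabla Z}_p\leq C$. If $N=\infty$, it is continuous in $(t,x)$ and $\E[\|Z\|_{C^{1/4}}^p]\leq C$.
\end{lemma}

\begin{lemma}[Dissipativity]\label{lem:diss}
For even $q\geq2$ and $f\in E_N$, with $f\in H^1$ if $N=\infty$,
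\[
\langle\nabla f^{q-1},F(f)-\nu\nabla f\rangle\leq-c\|f\|_q^q.
\]
\end{lemma}

\subsubsection{Linearisation}
Let $N<\infty$ and $f_1,f_2\in E_N$. Changing the two arguments of $\bA_j$ one at a time and taking difference quotients, we get
\begin{equation}\label{lin}
F(f_1)-F(f_2)=a[f_1-f_2],\qquad a[f]_j=a_j^+f-a_j^-f(\cdot+h\mathbf e_j),\qquad0\leq a_j^\pm\leq\sL(1+\|f_1\|_\infty+\|f_2\|_\infty)^{\sm}.
\end{equation}
For any nonnegative grid functions $a_j^\pm$, the operator $\mathcal L_af=\nu\Delta f-\dv a[f]$ has nonnegative off-diagonal entries and zero column sums. Its adjoint is thus a Markov generator. Hence $\e^{t\mathcal L_a}$ and $(I-\tau\mathcal L_a)^{-1}$ preserve positivity and mass, and do not increase the $L^1$ norm.

\subsection{Moment estimates and existence of invariant measures}

\begin{prop}[Well-posedness and moments]\label{prop:mom}
For each $f\in E_N$, there is a unique global solution with $Y(0)=f$, and it depends continuously on $f$. For even $q\geq2$ and $0<t\in\I$,
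\begin{align}
\E\big[\|Y(t)\|_q^q\big]&\leq\e^{-ct}\|f\|_q^q+C,\label{Lq}\\
\E\big[\|Y(t)\|_\infty^p\big]&\leq C(1+t^{-1/2})(1+\|f\|_q^q)\qquad\text{if }q\geq2dp(\sm+1).\label{Linf}
\end{align}
There is an invariant measure, and under any invariant measure $\E[\|Y\|_\infty^p]\leq C$.
\end{prop}

\begin{proof}
\emph{Step~1: the case $\tau>0$.} As in~\cite{BMR}, the map $I-\tau b_N$ is continuous and, by Lemma~\ref{lem:diss}, coercive on $E_N$. It is therefore onto. By~\eqref{lin}, it is injective and its inverse is $1$-Lipschitz continuous in $L^1$. This homeomorphism conjugates the Markov chains $(Y(t_n))$ and $(U_n)$, so their invariant measures correspond to each other. Convexity of $y\mapsto y^q$ and Lemma~\ref{lem:diss} give
\[
(1+c\tau)\|Y(t_n)\|_q^q\leq\|Y(t_{n-1})+\xi_n\|_q^q.
\]
At each point, $\xi_n$ is a centred Gaussian variable with variance at most $\sD\tau$. Thus
\[
\E\big[\|f+\xi_n\|_q^q\big]\leq\|f\|_q^q+C\tau\int(1+f^{q-2})\leq(1+c\tau/2)\|f\|_q^q+C\tau,
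\]
and~\eqref{Lq} follows.

\emph{Step~2: the case $\tau=0$.} Picard iteration in~\eqref{mild}, with Lemmas~\ref{lem:kernel} and~\ref{lem:Z}, gives a unique local solution in $E_N$, which is continuous in $f$. Stop it when $\|Y\|_\infty$ reaches a given level. Then $F(Y)$ is bounded, so $Y\in L^2_tH^1$ by linear theory, and It\^o's formula applies to $\|Y\|_q^q$. (For $N=\infty$, apply it to $\e^{\epsilon\Delta}Y$ and let $\epsilon\to0$.) By Lemma~\ref{lem:diss}, the drift of $\|Y\|_q^q$ is at most $-c\|Y\|_q^q+C$. In particular, the integral of $\|F(Y)\|_{2d}^5$ up to the stopping time has a finite expectation on bounded time intervals, uniformly in the level. Now
\begin{equation}\label{duh}
\Big\|\int_0^tS(t-s)\dv F(Y(s))\,\dd s\Big\|_\infty\leq C\int_0^t(t-s)^{-3/4}\e^{-c(t-s)}\|F(Y(s))\|_{2d}\,\dd s.
\end{equation}
H\"older's inequality in time therefore excludes explosion, and~\eqref{Lq} follows.

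\emph{Step~3: conclusion.} Inequality~\eqref{duh} also holds for $\tau>0$. Moreover, $\|S(t)f\|_\infty\leq Ct^{-d/(2q)}\e^{-ct}\|f\|_q$, and $\|F(Y)\|_{2d}^p\leq C(1+\|Y\|_q^q)$ for $q$ as in~\eqref{Linf}. Inserting~\eqref{Lq} and Lemma~\ref{lem:Z} into~\eqref{mild} proves~\eqref{Linf}.

If $N=\infty$, we have $\|S(t)\phi\|_{C^{1/4}}\leq Ct^{-1/8}\|\phi\|_\infty$. The same computation, with $7/8$ in place of $3/4$, then bounds $\E[\|Y(t)\|_{C^{1/4}}]$ for $t\geq1$. So the laws of $Y(t)$, $t\geq1$, are tight in $E_N$ in all cases, and the Krylov--Bogoliubov theorem gives an invariant measure.

Under any invariant measure, $\E[\|Y\|_q^q\wedge M]\leq\E[(\e^{-ct}\|Y\|_q^q+C)\wedge M]$ for all $M>0$. Letting $t$ and then $M$ go to infinity gives $\E[\|Y\|_q^q]\leq C$. It remains to apply~\eqref{Linf} at a time $t\geq1$.
\end{proof}

\subsection{Stationary solutions}\label{ss:stat}

Take two of our dynamics, with an invariant measure for each, and let $\I$ be the smaller of their time sets. When they are driven by the same noise, they form a Feller process on the product space. Started from the product measure, this process has constant marginals, so its laws are tight. The Krylov--Bogoliubov theorem then gives an invariant coupling of the two measures.

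We extend the coupled process to negative times, and work on the canonical space of the two paths and of the increments of the $W^k$. This space carries a filtration $(\mathcal F_t)_{t\in\R}$ and a measurable group $(\Theta_t)_{t\in\I}$ of measure-preserving shifts. The $W^k$ are $(\mathcal F_t)$-Brownian motions, and both solutions are adapted. A process $\phi$ is called \emph{stationary} if $\phi(t)=\phi(0)\circ\Theta_t$ for $t\in\I$; then $\nm{\phi}_p$ stands for $\nm{\phi(0)}_p$. Both solutions are stationary, and we call them a \emph{stationary pair}. A continuous-time component, considered with the noise alone, remains stationary in law under all real shifts.

For a stationary process with zero spatial mean, we define
\[
G\phi(t)=\int_0^\infty S(s)\phi(t-s)\,\dd s,\qquad t\in\I.
\]
It is the unique integrable stationary solution with zero mean to $\partial_tf=\nu\Delta f+\phi$.

\begin{lemma}[Maximal regularity]\label{lem:MR}
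For stationary $\phi$, scalar or vector-valued as appropriate,
\begin{equation}\label{MR}
\nm{\Delta G\phi}_p\leq C\nm{\phi}_p,\qquad\nm{\nabla G\dv\phi}_p\leq C\nm{\phi}_p.
\end{equation}
If $\tau>0$, then
\begin{equation}\label{cob}
\nm{G\partial_t\phi}_p\leq C\nm{S\phi}_p.
\end{equation}
If moreover $\phi$ is adapted and $\E[\phi(t_n)\,|\,\mathcal F_{t_{n-1}}]=0$, then
\begin{equation}\label{mart}
\nm{G\dv\phi}_p\leq C\sqrt\tau\,\nm{\phi}_p.
\end{equation}
\end{lemma}

\begin{proof}
The function $\pi_m=\nu\lambda_mS_m$ is a nonincreasing probability density on $(0,+\infty)$. We claim that
\[
Q=\sum_m\int_0^\infty\pi_m(s)|\hat\phi_m(-s)|^2\dd s\qquad\text{satisfies}\qquad\|Q\|_{L^{p/2}(\Omega)}\leq C\nm{\phi}_p^2.
\]
Let $H\geq0$ have norm one in the dual space $L^{(p/2)'}(\Omega)$. Let $H^*$ be the supremum of the averages of $H\circ\Theta_s$ over $s\in\I\cap[0,t)$, for $0<t\in\I$. Since $(p/2)'>1$, the dominated ergodic theorem~\cite{Kr} bounds the norm of $H^*$ by a constant. Each $\pi_m$ is a mixture of uniform densities on such intervals. Shifting time, we get $\E[HQ]\leq\E[H^*\|\phi(0)\|^2]$, which proves the claim.

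By Jensen's inequality in each mode, the squared norms of $\nu\Delta G\phi(0)$ and of $\nu\nabla G\dv\phi(0)$ are at most $Q$. This gives~\eqref{MR}. Summation by parts yields $G\partial_t\phi(t_n)=S\phi(t_n)+\nu\Delta G(S\phi)(t_{n-1})$, whence~\eqref{cob}.

Finally, $G\dv\phi(0)=\tau\sum_{j\geq1}S^j\dv\phi(t_{1-j})$ is a sum of martingale differences. Its square function satisfies
\[
\tau^2\sum_{j\geq1}\|S^j\dv\phi(t_{1-j})\|^2\leq\tau^2\sum_{j\geq1}\sum_m\lambda_m(1+\tau\nu\lambda_m)^{-2j}|\hat\phi_m(t_{1-j})|^2\leq\frac\tau\nu Q.
\]
Burkholder's inequality in Hilbert spaces gives~\eqref{mart}.
\end{proof}

Sending the initial time to $-\infty$ in~\eqref{mild}, we see that a stationary solution decomposes as
\begin{equation}\label{dec}
Y=Z+V,\qquad Z(t)=\int_{-\infty}^tS(t-s)\Pi\,\dd W(s),\qquad V=-G\dv F(Y).
\end{equation}

\begin{prop}[Uniform regularity]\label{prop:reg}
For a stationary solution, $\nm{\nabla Y}_p+\nm{\Delta V}_p+\nm{\partial_tV}_p\leq C$.
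\end{prop}

\begin{proof}
Proposition~\ref{prop:mom} and~\eqref{MR} give $\nm{\nabla V}_p\leq C\nm{F(Y)}_p\leq C$. With Lemma~\ref{lem:Z}, this bounds $\nabla Y$ for every $p$. Next,
\begin{equation}\label{divF}
\|\dv F(f)\|\leq C(1+\|f\|_\infty)^{\sm}\|\nabla f\|,
\end{equation}
so $\nm{\dv F(Y)}_p\leq C$. We conclude with~\eqref{MR} and $\partial_tV=\nu\Delta V-\dv F(Y)$.
\end{proof}

\section{Stability uniformly in the discretisation}\label{s:stab}

In this section $N<\infty$. We set $T=\tau\lceil1/\tau\rceil\in[1,2]$ if $\tau>0$, and $T=1$ if $\tau=0$.

\subsection{Statement of the stability estimate}

Let $(Y,Y')$ be a stationary pair. Assume that $Y$ has parameters $(N,\tau)$, and that $Y'$ has parameters $(N,\tau)$, $(N,0)$ or $(\infty,0)$. Let $X$ be the restriction of $\Pi_NY'$ to $\I$. With the operators and the process $Z$ associated with $(N,\tau)$, the \emph{defect} of $X$ is
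\begin{equation}\label{defect}
r=Z-G\dv F(X)-X.
\end{equation}

\begin{prop}[The defect controls the error]\label{prop:stab}
The process $w=Y-X-r$ satisfies $\nm{\nabla w}_p\leq C\nm{r}_{8p}$. In particular, $\nm{Y-X}_p\leq C\nm{r}_{8p}$.
\end{prop}

The proof rests on the following deterministic result.

\begin{lemma}[Strict $L^1$ contraction]\label{lem:contr}
For every $K>0$, there is $\delta=\delta(K,d,\nu)\in(0,1)$ with the following property. Let $a_j^\pm(t)$ be grid functions, measurable in $t$, with $0\leq a_j^\pm(t)\leq\alpha(t)$ and $\alpha\in L^2(0,T)$. If $\partial_tf=\mathcal L_af+\dv R$ on $(0,T]$ and $f(0)\in E_N$, then
\[
\|f(T)\|_1\leq\Big(1-\delta\,\mathbf 1_{\{\int_0^T\alpha^2\leq K\}}\Big)\|f(0)\|_1+C\Big(1+\int_0^T\alpha^2\Big)^{1/2}\Big(\int_0^T\|R\|^2\Big)^{1/2}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:contr}}

By linearity, we may treat the cases $f(0)=0$ and $R=0$ separately.

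\emph{Step~1: the source term.} Let $f(0)=0$. If $\tau=0$, solve $\partial_t\phi+\mathcal L_a^*\phi=0$ with $\phi(T)=\operatorname{sign}f(T)$. If $\tau>0$, solve $(I-\tau\mathcal L^*_{a(t_n)})\phi(t_n)=\phi(t_{n+1})$ with $\phi(T+\tau)=\operatorname{sign}f(T)$. In both cases,
\[
|\phi|\leq1,\qquad\|f(T)\|_1=-\int_0^T\langle R,\nabla\phi\rangle.
\]
We test the equation for $\phi$ against $\phi$, and use
\[
\langle\phi,\mathcal L_a\phi\rangle=-\nu\|\nabla\phi\|^2+\langle a[\phi],\nabla\phi\rangle\leq-\tfrac\nu2\|\nabla\phi\|^2+C\alpha^2.
\]
This gives $\int_0^T\|\nabla\phi\|^2\leq C(1+\int_0^T\alpha^2)$, and the Cauchy--Schwarz inequality yields the second term of the estimate.

\emph{Step~2: positive solutions do not concentrate.} From now on $R=0$. The $L^1$ norm of $f$ is then nonincreasing, so we may assume $\int_0^T\alpha^2\leq K$. Constants $C_K$ depend only on $K,d,\nu$. After scaling, the positive and negative parts of $f(0)$ have mass one. Let $\rho^\pm$ be the solutions issued from them, so that $f=\rho^+-\rho^-$, and let $\rho$ be either one.

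Take $q=2d$. Duhamel's formula and Lemma~\ref{lem:kernel} give, for $0<t\in\I$,
\[
\|\rho(t)\|_{q'}\leq1+Ct^{-1/4}+C\int_0^t(t-s)^{-3/4}\alpha(s)\,\dd s.
\]
Integrating over $t$, or summing if $\tau>0$, we get
\begin{equation}\label{nonconc}
\int_0^T\|\rho\|_{q'}\leq C_K.
\end{equation}

\emph{Step~3: the logarithmic estimate.} Let $0<\epsilon\leq1/16$ and $\ell=\log(\rho+\epsilon)$. By the chain rule if $\tau=0$, and by concavity if $\tau>0$,
\[
\partial_t\int\ell\geq\Big\langle a[\rho]-\nu\nabla\rho,\nabla\frac1{\rho+\epsilon}\Big\rangle.
\]
Fix $x$ and $j$. Put $x'=x+h\mathbf e_j$, $y=\rho(x)+\epsilon$ and $y'=\rho(x')+\epsilon$. The viscous contribution at $(x,j)$ is
\[
\nu N^2\frac{(y'-y)^2}{yy'}\geq\nu(D_j^+\ell(x))^2.
\]
If $y'\geq y$, the transport contribution is
\[
N\big(a_j^+(x)\rho(x)-a_j^-(x)\rho(x')\big)\Big(\frac1{y'}-\frac1y\Big)\geq-N\alpha\Big(1-\frac y{y'}\Big)\geq-\alpha|D_j^+\ell(x)|.
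\]
The case $y'<y$ is symmetric. Hence $\partial_t\int\ell\geq\frac\nu2\|\nabla\ell\|^2-C\alpha^2$. As $\log\epsilon\leq\int\ell\leq\log2$ by Jensen's inequality, we obtain
\begin{equation}\label{log}
\int_0^T\|\nabla\ell\|^2\leq C_K\log(1/\epsilon).
\end{equation}

\emph{Step~4: overlap.} By~\eqref{nonconc} and~\eqref{log}, there is a time $t\in\I\cap(0,T]$ at which both $\rho^+$ and $\rho^-$ satisfy $\|\rho\|_{q'}\leq C_K$ and $\|\nabla\ell\|^2\leq C_K\log(1/\epsilon)$. At that time,
\[
\frac12\leq\int_{\{\rho\geq1/2\}}\rho\leq C_K\,|\{\rho\geq1/2\}|^{1/q}.
\]
The values of $\ell$ on $\{\rho\geq1/2\}$ and on $\{\rho\leq\epsilon\}$ differ by at least $\frac12\log(1/\epsilon)$. The Poincar\'e inequality in~\eqref{PN} then gives $|\{\rho\leq\epsilon\}|\leq C_K/\log(1/\epsilon)$. Choose $\epsilon$ so that this is at most $1/4$. Then $\min(\rho^+,\rho^-)\geq\epsilon$ on a set of measure at least $1/2$, and
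\[
\|f(T)\|_1\leq\|f(t)\|_1=2-2\int\min(\rho^+,\rho^-)\leq(1-\epsilon/2)\|f(0)\|_1.
\]
The lemma holds with $\delta=\epsilon/2$.\qed

\subsection{Proof of Proposition~\ref{prop:stab}}

Write $F(Y)-F(X)=a[Y-X]$ as in~\eqref{lin}, and set $\alpha=\sL(1+\|Y\|_\infty+\|X\|_\infty)^{\sm}$. All moments of $\alpha$ are bounded, by Proposition~\ref{prop:mom}. By~\eqref{dec} and~\eqref{defect},
\begin{equation}\label{weq}
w=-G\dv\big(a[w]+a[r]\big),\qquad\text{so that}\qquad\partial_tw=\mathcal L_aw-\dv a[r].
\end{equation}

\emph{Step~1: contraction occurs often.} For $k\in\Z$, let $I_k=(kT,(k+1)T]$ and $\Lambda_k=\|Y(kT)\|_q^q+\|Y'(kT)\|_q^q$, where $q=4d\sm(\sm+1)$. By the Markov property, \eqref{Lq} and~\eqref{Linf}, there are constants $\sigma<1$ and $C_0$ such that
\[
\E[\Lambda_{k+1}\,|\,\mathcal F_{kT}]\leq\sigma\Lambda_k+C_0,\qquad\E\Big[\int_{I_k}\alpha^2\,\Big|\,\mathcal F_{kT}\Big]\leq C_0(1+\Lambda_k).
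\]
Set $\Lambda_*=2C_0/(1-\sigma)$ and $K=2C_0(1+\Lambda_*)$. With $\delta$ given by Lemma~\ref{lem:contr}, define
\[
\theta_k=1-\delta\,\mathbf 1_{\{\int_{I_k}\alpha^2\leq K\}},\qquad\beta=\frac\delta{4(\Lambda_*+C_0)}.
\]
Consider $\E[\theta_k(1+\beta\Lambda_{k+1})\,|\,\mathcal F_{kT}]$. On $\{\Lambda_k\leq\Lambda_*\}$, Markov's inequality bounds it by $1-\delta/2+\delta/4$. On $\{\Lambda_k>\Lambda_*\}$, it is at most $1+\beta\frac{1+\sigma}2\Lambda_k$. In both cases, it is at most $\e^{-c}(1+\beta\Lambda_k)$. Since $\E[\Lambda_k]\leq C$, iteration gives
\begin{equation}\label{prod}
\E[\theta_k\theta_{k+1}\cdots\theta_{k+n-1}]\leq C\e^{-cn}.
\end{equation}
As $0\leq\theta_k\leq1$, all moments of these products decay exponentially.

\emph{Step~2: $L^1$ estimate.} Lemma~\ref{lem:contr} and~\eqref{weq} yield
\[
\|w((k+1)T)\|_1\leq\theta_k\|w(kT)\|_1+H_k,\qquad H_k=C\Big(1+\int_{I_k}\alpha^2\Big)^{1/2}\Big(\int_{I_k}\alpha^2\|r\|^2\Big)^{1/2}.
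\]
By the H\"older and Minkowski inequalities, $\|H_k\|_{L^{3p}(\Omega)}\leq C\nm{r}_{8p}$. We iterate from time $-nT$ to time $0$ and let $n\to\infty$. The initial term vanishes by~\eqref{prod}, and we obtain
\begin{equation}\label{L1}
\big\|\,\|w(0)\|_1\big\|_{L^{2p}(\Omega)}\leq\sum_{n\geq1}\|\theta_{-n+1}\cdots\theta_{-1}\|_{L^{6p}(\Omega)}\|H_{-n}\|_{L^{3p}(\Omega)}\leq C\nm{r}_{8p}.
\end{equation}

\emph{Step~3: gradient estimate.} Nash's inequality gives $\alpha\|w\|\leq\epsilon\|\nabla w\|+C\epsilon^{-d/2}\alpha^{1+d/2}\|w\|_1$. From~\eqref{weq}, \eqref{MR} and~\eqref{L1}, we deduce
\[
\nm{\nabla w}_p\leq C\nm{\alpha w}_p+C\nm{\alpha r}_p\leq C\epsilon\nm{\nabla w}_p+C(1+\epsilon^{-d/2})\nm{r}_{8p}.
\]
The left-hand side is finite because $N<\infty$, so a small $\epsilon$ gives the first assertion. The second follows from Poincar\'e's inequality.\qed

\subsection{Uniqueness and relaxation for the schemes}

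If $Y$ and $Y'$ have the same parameters, then $r=0$, so $Y=Y'$. Any two invariant measures can be coupled in a stationary pair, so $\mu_N$ and $\mu_{N,\tau}$ are unique.

Now let $Y$ start from $0$, which corresponds to $U_0=0$. Let $Y'$ be a stationary solution to the same scheme with the same noise. The proof of~\eqref{prod} for $k=0$ only used $\E[\Lambda_0]\leq C$, so it still applies. With Lemma~\ref{lem:contr}, it shows that all moments of $\|Y(t)-Y'(t)\|_1$ decay exponentially. The inequality $\|f\|^2\leq\|f\|_1\|f\|_\infty$ and~\eqref{Linf} give $\nm{Y(t)-Y'(t)}_p\leq C\e^{-ct}$ for $t\geq1$. For $t\leq1$, this bound follows from~\eqref{Lq}. Since $U_{n+1}-U'_{n+1}=Y(t_n)-Y'(t_n)$, we get~\eqref{relax}.

In Theorem~\ref{thm:IM}, only the uniqueness of $\mu$ is left. It is obtained in the next section.

\section{The error in space: semi-discrete scheme and SPDE}\label{s:space}

Let $\mu$ be any invariant measure of~\eqref{SPDE}. Let $(Y,u)$ be a stationary pair with marginals $\mu_N$ and $\mu$, decomposed as $Y=Z+V$ and $u=z+v$ according to~\eqref{dec}. In this section, discrete operators keep their index $N$.

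\subsection{Upper bound}

For an $H^1$ vector field $\phi$, let $\Gamma\phi$ be the grid vector field whose $j$-th component on a cell is the mean of $\phi_j$ over the face with outer normal $\mathbf e_j$. The divergence theorem and the scaled trace and Poincar\'e inequalities give
\begin{equation}\label{cons}
\Pi_N\dv\phi=\dv_N\Gamma\phi,\qquad\|\Gamma\phi-\phi\|+\|\Pi_N\phi-\phi\|\leq Ch\|\nabla\phi\|,\qquad\|\Gamma\nabla f-\nabla_N\Pi_Nf\|\leq Ch\|\Delta f\|.
\end{equation}
For the last inequality, note that $D_j^+\Pi_Nf$ is an average of $\partial_jf$ over two adjacent cells, with a density at most $h^{-d}$.

\begin{lemma}[Gaussian part in space]\label{lem:gs}
We have $\nm{Z-\Pi_Nz}_p\leq Ch$.
\end{lemma}

\begin{proof}
Gaussian moments are equivalent. By It\^o's isometry, it is thus enough to show that, for $g\in L^2$ with zero mean,
\begin{equation}\label{gs}
\int_0^\infty\big\|\e^{\nu s\Delta_N}\Pi_Ng-\Pi_N\e^{\nu s\Delta}g\big\|^2\dd s\leq Ch^2\|g\|^2.
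\end{equation}
We split $g$ according to whether its frequencies satisfy $|m|_\infty<N/2$ or not.

In the first case, $\Pi_N\e^{2\pi\mathrm im\cdot x}$ is a multiple of $\varphi_m$, with a factor of modulus at most one, and $|\lambda_m-4\pi^2|m|^2|\leq Ch^2|m|^4$. So mode $m$ contributes at most $Ch^4|m|^8|m|^{-6}|\hat g_m|^2\leq Ch^2|\hat g_m|^2$.

In the second case, $g=\dv\phi$ with $\phi=\nabla\Delta^{-1}g$, and $\|\phi\|+h\|\nabla\phi\|\leq Ch\|g\|$. By~\eqref{cons}, $\Pi_Ng=\dv_N\Gamma\phi$ and $\|\Gamma\phi\|\leq Ch\|g\|$. In Fourier variables, we see that $\int_0^\infty\|\e^{\nu s\Delta}\dv\phi\|^2\dd s\leq\|\phi\|^2/(2\nu)$, and likewise on the grid. Each of the two terms in~\eqref{gs} therefore satisfies the required bound.
\end{proof}

\begin{proof}[Proof of~\eqref{space}]
Let $X=\Pi_Nu$. Averaging $\partial_tv=\dv(\nu\nabla v-A(u))$ over cells, we get
\[
\partial_t\Pi_Nv=\nu\Delta_N\Pi_Nv+\dv_N\big(R-F_N(X)\big),\qquad R=\nu(\Gamma\nabla v-\nabla_N\Pi_Nv)+F_N(X)-\Gamma A(u).
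\]
The defect~\eqref{defect} is therefore $r=Z-\Pi_Nz-G\dv_NR$. Insert $A(X)$ and $A(u)$ between $F_N(X)$ and $\Gamma A(u)$. By Assumption~\ref{ass:A} and~\eqref{cons},
\[
\|R\|\leq Ch\big(\|\Delta v\|+(1+\|u\|_\infty)^{\sm}\|\nabla u\|\big).
\]
Propositions~\ref{prop:mom} and~\ref{prop:reg}, Lemma~\ref{lem:gs} and~\eqref{MR} now give $\nm{r}_{8p}\leq Ch$. By Proposition~\ref{prop:stab},
\[
W_p(\mu_N,\mu)\leq\nm{Y-X}_p+\nm{\Pi_Nu-u}_p\leq Ch.\qedhere
\]
\end{proof}

Every invariant measure of~\eqref{SPDE} is thus the limit of $(\mu_N)$. Hence $\mu$ is unique, and Theorem~\ref{thm:IM} is proved.

\subsection{Lower bound}

\begin{prop}[Distance to grid functions]\label{prop:low}
Let $\mathfrak d_N$ be the infimum of $W_2(\mu',\mu)$ over all probability measures $\mu'$ on $E_N$. Then
\[
\lim_{N\to\infty}N^2\mathfrak d_N^2=\frac1{24\nu}\sum_k\|g^k\|^2.
\]
If the $g^k$ are not all zero, then $\inf_NN\mathfrak d_N>0$.
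\end{prop}

\begin{proof}
Since $\Pi_N$ is an orthogonal projection, $\mathfrak d_N=\nm{u-\Pi_Nu}_2$. For smooth $f$, Taylor's formula gives $N^2\|f-\Pi_Nf\|^2\to\frac1{12}\|\nabla f\|^2$. By~\eqref{cons}, this limit extends to $f\in H^1$ and is dominated by $C\|\nabla f\|^2$. It\^o's formula and stationarity give $2\nu\,\E[\|\nabla u\|^2]=\sum_k\|g^k\|^2$, and the first claim follows. If $\mathfrak d_N=0$ for some $N$, then $u$ is a grid function in $H^1$ with zero mean. So $u=0$, and all the $g^k$ vanish.
\end{proof}

\section{The error in time: split-step and semi-discrete schemes}\label{s:time}

We fix $N<\infty$ and $\tau\in(0,1]$, and drop the index $N$ again.

\subsection{Statement of the main arguments}

Let $(Y,X)$ be a stationary pair with parameters $(N,\tau)$ and $(N,0)$, decomposed as $Y=Z+V$ and $X=z+v$. A subscript $n$ denotes the value at time $t_n$, and $\overline\phi_n=\tau^{-1}\int_{t_{n-1}}^{t_n}\phi(s)\,\dd s$ for a continuous-time process $\phi$. The operators $G$ and $\partial_t$ are the discrete ones, and $\dot v$ is the time derivative of $v$. We set
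\[
B=I-S=-\tau\nu\Delta S,\qquad\omega=\omega_N(\tau),\qquad\varepsilon=\omega+\tau,\qquad Z_n^+=Z_{n-1}+\xi_n.
\]
Then $U_n=Z_n^++V_{n-1}$ has law $\mu_{N,\tau}$. We write $\phi=O(\epsilon)$ if $\nm{\phi}_p\leq C\epsilon$ for every $p$. By Proposition~\ref{prop:reg}, $\Delta V$, $\partial_tV$, $\Delta v$ and $\dot v$ are all $O(1)$.

\begin{lemma}[Gaussian part in time]\label{lem:gt}
The fields $Z_n-z_n$, $Z_n^+-z_n$ and $Bz(s)$ are $O(\omega)$. Moreover,
\begin{equation}\label{excess}
\E\langle Z_n^+,BZ_n^+\rangle-\E\langle z_n,Bz_n\rangle\geq\tfrac34\omega^2.
\end{equation}
\end{lemma}

\begin{lemma}[Quadrature of a Lipschitz continuous flux]\label{lem:quad}
There is a stationary process $R=O(\varepsilon)$ such that
\[
G\dv\big(\overline{F(X)}-F(X)\big)=G\dv R+O(\tau).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in~\eqref{time}]
Integrating the equation for $v$ over one step, we get
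\[
\partial_tv=\nu\Delta v+\nu\Delta(\overline v-v)-\dv\overline{F(X)},\qquad\text{with}\qquad\overline v-v=O(\tau).
\]
By~\eqref{MR} and Lemma~\ref{lem:quad}, $v=-G\dv F(X)-G\dv R+O(\tau)$. The defect of $X$ is thus
\[
r=Z-z+G\dv R+O(\tau)=O(\varepsilon).
\]
Proposition~\ref{prop:stab} gives $\nabla w=O(\varepsilon)$, where $w=Y-X-r$. Now $V-v=w+r-(Z-z)$ and $V_{n-1}-V_n=O(\tau)$. Using~\eqref{MR} again, we find
\begin{equation}\label{chi}
V_{n-1}-v_n=\chi_n+O(\tau),\qquad\chi=w+G\dv R,\qquad\nabla\chi=O(\varepsilon).
\end{equation}
Therefore $U_n-X_n=(Z_n^+-z_n)+(V_{n-1}-v_n)=O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of the lower bound in~\eqref{time}]
It suffices to take $p=2$. We estimate $\mathcal Q=\E\langle U_0,BU_0\rangle-\E\langle X_0,BX_0\rangle$ from both sides.

Since $\|Bf\|\leq\tau\nu\|\Delta f\|$, both $BV$ and $Bv$ are $O(\tau)$. With Lemma~\ref{lem:gt}, $BX_0$ and $BU_0$ are then $O(\varepsilon)$. For any coupling $(U',X')$ of $\mu_{N,\tau}$ and $\mu_N$, we have $\mathcal Q=\E\langle U'-X',B(U'+X')\rangle$. Hence
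\begin{equation}\label{Qup}
\mathcal Q\leq C\varepsilon\,W_2(\mu_{N,\tau},\mu_N).
\end{equation}
On the other hand, $\mathcal Q$ is the sum of the left-hand side of~\eqref{excess} and of
\[
2\,\E\langle Z_0^+-z_0,BV_{-1}\rangle+\E\langle V_{-1}-v_0,B(V_{-1}+v_0)\rangle+2\,\E\langle Bz_0,V_{-1}-v_0\rangle.
\]
The first two terms are bounded in absolute value by $C\tau\varepsilon$. So is the third, by~\eqref{chi}, Lemma~\ref{lem:Z} and the identity $\langle Bz_0,\chi_0\rangle=\tau\nu\langle S\nabla z_0,\nabla\chi_0\rangle$. Thus
\[
\mathcal Q\geq\tfrac34\omega^2-C\tau\varepsilon\geq\varepsilon\big(\tfrac34\omega-C\tau\big).
\]
Comparing with~\eqref{Qup} and dividing by $\varepsilon$ gives the result.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gt}}

With $\zeta_m=\tau\nu\lambda_m$, we have $\omega^2=\tau\sum_m\gamma_m\zeta_m/(1+\zeta_m)$. The fields are Gaussian, so only second moments need to be bounded. By It\^o's isometry, $\nm{Z_n-z_n}_2^2$ and $\nm{Z_n^+-z_n}_2^2$ are equal to
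\[
\tau\sum_m\gamma_m\int_0^\infty\big|(1+\zeta_m)^{-j(s)}-\e^{-\zeta_ms}\big|^2\dd s,
\]
with $j(s)=\lceil s\rceil$ and $j(s)=\lfloor s\rfloor$ respectively. If $\zeta_m\geq1$, the integral is bounded by a constant. If $\zeta_m\leq1$, the exponents $j(s)\log(1+\zeta_m)$ and $\zeta_ms$ differ by at most $\zeta_m(1+\zeta_ms)$, and both exceed $\zeta_ms/2-1$. The integral is then at most $C\zeta_m$. This proves the first two bounds.

The variances of mode $m$ of $z$ and of $Z^+$ are
\[
\frac{\tau\gamma_m}{2\zeta_m}\qquad\text{and}\qquad\tau\gamma_m\sum_{j\geq0}(1+\zeta_m)^{-2j}=\frac{\tau\gamma_m}{2\zeta_m}+\tau\gamma_m\frac{3+2\zeta_m}{4+2\zeta_m}.
\]
The eigenvalues of $B$ are $\zeta_m/(1+\zeta_m)$. The first formula gives $\nm{Bz}_2^2\leq\omega^2/2$. The last fraction is at least $3/4$, which gives~\eqref{excess}.\qed

\subsection{Proof of Lemma~\ref{lem:quad}}

\emph{Step~1: reduction to a Brownian path.} Set $X^\flat=v+Sz$ and, for $s\in[t_{n-1},t_n]$,
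\[
\widetilde X^n(s)=X^\flat_{n-1}+S\Pi\big(W(s)-W(t_{n-1})\big).
\]
Since $\dd(Sz)=-\tau^{-1}Bz\,\dd t+S\Pi\,\dd W$, we also have
\[
\widetilde X^n(s)=v_{n-1}+Sz(s)+\frac1\tau\int_{t_{n-1}}^sBz(s')\,\dd s'.
\]
By Lemma~\ref{lem:gt} and $\dot v=O(1)$, it follows that
\begin{equation}\label{close}
X^\flat(s)-X(s)=O(\varepsilon),\qquad\widetilde X^n(s)-X(s)=O(\varepsilon).
\end{equation}
The operator $S$ is an averaging operator, and this has three consequences. First, $\sum_k(S\Pi g^k)^2\leq\sD$ at every point. Second, all moments of $\|X^\flat(s)\|_\infty$ and $\|\widetilde X^n(s)\|_\infty$ are bounded, by Lemma~\ref{lem:Z} and Proposition~\ref{prop:mom}. Third, $\nabla X^\flat=O(1)$.

\emph{Step~2: the corrector.} Define $\kappa$ on $\R^2$ by its Fourier transform
\[
\int\e^{\mathrm i\eta\cdot y}\kappa(y)\,\dd y=\frac1\zeta-\frac1{\e^\zeta-1},\qquad\zeta=\frac{|\eta|^2}2.
\]
The right-hand side is smooth and equals $1/2$ at the origin. It belongs to $L^2(\R^2)$, together with all its derivatives. Hence $(1+|y|)^l\kappa\in L^2$ for every $l$. By the Cauchy--Schwarz inequality, $|\kappa|$ is integrable with finite moments of all orders, and $\int\kappa=1/2$. Let $\mathcal N_s$ be the centred Gaussian law on $\R^2$ with covariance $sI$. Taking Fourier transforms, we check that
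\begin{equation}\label{kappa}
\kappa-\kappa*\mathcal N_1=\int_0^1\mathcal N_s\,\dd s-\mathcal N_1.
\end{equation}

Fix $x$ and $j$. The process $(S\Pi W(s,x),S\Pi W(s,x+h\mathbf e_j))$ is a planar Brownian motion, possibly degenerate. Let $(P_s)$ be its semigroup and $\Sigma$ its covariance matrix at time one. The trace of $\Sigma$ is at most $2\sD$. Set
\[
\psi_{j,x}(y_0)=\int_{\R^2}\bA_j\big(y_0+\sqrt\tau\,\Sigma^{1/2}y\big)\kappa(y)\,\dd y,\qquad\Psi(f)_j(x)=\psi_{j,x}\big(f(x),f(x+h\mathbf e_j)\big).
\]
Integrating $y\mapsto\bA_j(y_0+\sqrt\tau\,\Sigma^{1/2}y)$ against~\eqref{kappa} gives
\begin{equation}\label{poisson}
\psi_{j,x}-P_\tau\psi_{j,x}=\frac1\tau\int_0^\tau P_s\bA_j\,\dd s-P_\tau\bA_j.
\end{equation}
By Assumption~\ref{ass:A}(iii) and the moment bounds on $\kappa$,
\begin{align}
\|F(f)-F(f')\|+\|\Psi(f)-\Psi(f')\|&\leq C(1+\|f\|_\infty+\|f'\|_\infty)^{\sm}\|f-f'\|,\label{Psi1}\\
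\|\Psi(f)-\tfrac12F(f)\|&\leq C\sqrt\tau\,(1+\|f\|_\infty)^{\sm}.\label{Psi2}
\end{align}

\emph{Step~3: the decomposition.} Let
\[
M_n=\frac1\tau\int_{t_{n-1}}^{t_n}F(\widetilde X^n(s))\,\dd s-F(\widetilde X^n(t_n))+\Psi(\widetilde X^n(t_n))-\Psi(\widetilde X^n(t_{n-1})).
\]
This sequence is stationary and adapted, and~\eqref{poisson} states exactly that $\E[M_n\,|\,\mathcal F_{t_{n-1}}]=0$. The increments of $\widetilde X^n$ are $O(\sqrt\tau)$, so $M=O(\sqrt\tau)$ by~\eqref{Psi1}. Recall that $\widetilde X^n(t_{n-1})=X^\flat_{n-1}$. By~\eqref{close} and~\eqref{Psi1},
\[
\overline{F(X)}-F(X)=M-\tau\,\partial_t\Psi(X^\flat)+R,\qquad R=O(\varepsilon).
\]
By~\eqref{mart}, $G\dv M=O(\tau)$. For the coboundary, note that the norm of $S\dv$ on $L^2$ is at most $\sup_{\lambda>0}\sqrt\lambda/(1+\tau\nu\lambda)\leq C\tau^{-1/2}$. So~\eqref{divF} and~\eqref{Psi2} give
\[
S\dv\Psi(X^\flat)=\tfrac12S\dv F(X^\flat)+S\dv\big(\Psi-\tfrac12F\big)(X^\flat)=O(1).
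\]
By~\eqref{cob}, $\tau G\partial_t\dv\Psi(X^\flat)=O(\tau)$, which ends the proof.\qed

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The upper bound in~\eqref{total} follows from~\eqref{space} and~\eqref{time}. By Proposition~\ref{prop:low}, both $W_p(\mu_N,\mu)$ and $W_p(\mu_{N,\tau},\mu)$ are at least $c_1/N$, for some $c_1>0$. The triangle inequality then gives
\[
c\,\omega_N(\tau)-C\tau\leq W_p(\mu_{N,\tau},\mu)+\frac CN\leq\Big(1+\frac C{c_1}\Big)W_p(\mu_{N,\tau},\mu).
\]
These two lower bounds imply the one in~\eqref{total}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion follows from~\eqref{omegabound}. For fixed $m$, the numbers $\gamma_m$ and $\lambda_m$ converge as $N\to\infty$ to their counterparts $\gamma_m^\infty$ and $\lambda_m^\infty$ for $N=\infty$. By Fatou's lemma,
\[
\liminf_{N\to\infty}\frac{\omega_N(\tau)^2}{\tau^2}\geq\sum_m\frac{\nu\lambda_m^\infty\gamma_m^\infty}{1+\tau\nu\lambda_m^\infty}.
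\]
The right-hand side increases to $\nu\sD_1$ as $\tau\to0$. The second assertion thus follows from~\eqref{total}.
\end{proof}

\section{Orders of convergence: three examples}\label{s:ex}

\subsection{Order one in time is attained for every flux}

Take a single mode $g^1=\cos(2\pi lx_1)$, with $l\geq1$ an integer. Then $\sD=1$, so the constant $C$ in~\eqref{total} does not depend on $l$. On the other hand, $\omega_N(\tau)/\tau\to\pi l\sqrt{2\nu}$ as $N\to\infty$ and $\tau\to0$. Once $l$ is large enough, we therefore have $W_p(\mu_{N,\tau},\mu)\asymp1/N+\tau$ for large $N$ and small $\tau$.

\subsection{The first-order error in time can cancel}

Let $d=1$, $\mathsf a=2\sqrt3\,\pi\nu$, $\bA(y,y')=\mathsf ay$, $g^1=\cos(2\pi x)$, $g^2=\sin(2\pi x)$ and $N\geq3$. The functions $\Pi_Ng^1$ and $\Pi_Ng^2$ are orthogonal and have the same norm. The plane they span, suitably identified with $\mathbb C$, is invariant under $b_N$, which acts on it as multiplication by $-\zeta_N$. Here
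\[
\zeta_N=\nu\lambda_1+\mathsf aN(1-\e^{-2\pi\mathrm i/N})=4\pi^2\nu(1+\mathrm i\sqrt3)+O(1/N).
\]
Both $\mu_N$ and $\mu_{N,\tau}$ are centred isotropic Gaussian laws on this plane. Their variances per coordinate are
\[
\frac1{2\operatorname{Re}\zeta_N}\qquad\text{and}\qquad\frac\tau{1-|1+\tau\zeta_N|^{-2}}=\frac1{2\operatorname{Re}\zeta_N}+\tau\Big(1-\frac{|\zeta_N|^2}{(2\operatorname{Re}\zeta_N)^2}\Big)+O(\tau^2).
\]
The coefficient of $\tau$ is $O(1/N)$. With~\eqref{space}, this gives $W_p(\mu_{N,\tau},\mu)\leq C(1/N+\tau^2)$, although $\omega_N(\tau)\geq c\tau$. So the term $-C\tau$ cannot be removed from~\eqref{time} or~\eqref{total}.

\subsection{Some growth condition is necessary}

Let $d=1$, $A=0$ and $g^1=\sqrt2\sin(2\pi x)$. Take $\bA(y,y')=\Phi(y)-\Phi(y')$, where $\Phi'(y)=\e^{Ky^2}$. This numerical flux is smooth, consistent and monotone, and $b_N(f)=\nu\Delta_Nf+h\Delta_N\Phi(f)$. Lemma~\ref{lem:diss} and~\eqref{Lq} still hold, so~\eqref{SD} has an invariant measure $\mu_N$. If $X\sim\mu_N$, It\^o's formula gives $2h\,\E\langle\nabla_N\Phi(X),\nabla_NX\rangle\leq1$.

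For $s\geq0$, the function $(X-s)_+$ vanishes on some cell. Hence
\[
\nm{(X-s)_+}_2^2\leq\nm{\nabla_N(X-s)_+}_2^2\leq\e^{-Ks^2}\,\E\langle\nabla_N\Phi(X),\nabla_NX\rangle\leq N\e^{-Ks^2}.
\]
Under $\mu$, the field $u$ is a nondegenerate Gaussian multiple of $g^1$. So $\nm{(u-s)_+}_2\geq c_0\e^{-C_0s^2}$, where $c_0,C_0>0$ depend only on $\nu$. The map $f\mapsto(f-s)_+$ is $1$-Lipschitz continuous in $L^2$. Choosing $s$ such that $\e^{Ks^2}=N^2$, we obtain
\[
W_2(\mu_N,\mu)\geq c_0N^{-2C_0/K}-N^{-1/2}.
\]
The order of convergence is thus as small as we wish when $K$ is large.

\appendix

\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Assume first that $\tau=0$. Parseval's identity gives $\|\hk_t-1\|+t^{1/2}\|\nabla\hk_t\|\leq Ct^{-d/4}\e^{-ct}$, which settles the case $t\geq1$. For $t\leq1$, we interpolate with the bound $\|\hk_t-1\|_1+t^{1/2}\|\nabla\hk_t\|_1\leq C$. This bound is classical if $N=\infty$. If $N<\infty$, $\hk_t$ is the density of a vector with independent coordinates of the form $h(P-P')$ modulo $1$. Here $P$ and $P'$ are independent Poisson variables with mean $\lambda=\nu tN^2$. Thus
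\[
\|D_j^+\hk_t\|_1\leq N\sum_{i\geq0}|\mathbb P(P=i)-\mathbb P(P=i-1)|=N\,\E|1-P/\lambda|\leq(\nu t)^{-1/2}.
\]

If $\tau>0$, then $S^n=\E[\e^{\nu H\Delta}]$, where $H$ has the Gamma law with shape $n$ and scale $\tau$. For $0\leq\beta\leq3/4$ and $\tau\leq1$,
\[
\E[H^{-\beta}\e^{-cH}]=\frac{\Gamma(n-\beta)}{\Gamma(n)}\tau^{-\beta}(1+c\tau)^{-(n-\beta)}\leq C(n\tau)^{-\beta}\e^{-c'n\tau},
\]
where $\Gamma$ is Euler's function. This gives the result at the times $t_n$. It extends to all $t$, since the bounds are decreasing in $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $x,x'$ be centres of cells, or arbitrary points if $N=\infty$. By It\^o's isometry, Minkowski's inequality and Lemma~\ref{lem:kernel},
\[
\E|Z(x)-Z(x')|^2\leq\sD\int_0^\infty\|\hk_s(x-\cdot)-\hk_s(x'-\cdot)\|_1^2\,\dd s\leq C\int_0^\infty\min\Big(1,\frac{|x-x'|^2}s\Big)\e^{-cs}\dd s\leq C|x-x'|.
\]
Dudley's entropy bound for Gaussian fields then controls all moments of the oscillation of $Z$. As $Z$ has zero spatial mean, the same holds for $\|Z\|_\infty$.

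If $N=\infty$, we also have $\|\hk_{s+s'}-\hk_s\|_1\leq C\min(1,s'/s)$. So an increment of $Z$ over a time $s'\leq1$ has pointwise variance at most $Cs'$. Kolmogorov's criterion gives the continuity and the H\"older bound.

Finally, $\nm{\nabla Z}_2^2\leq\sum_m\gamma_m\lambda_m\int_0^\infty S_m(s)^2\dd s\leq\sD/\nu$, and Gaussian moments are equivalent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diss}]
We adapt~\cite[Lemmas~2.2 and~2.6]{BMR}. Let $H_j'(y)=(q-1)y^{q-2}A_j(y)$. Consistency and monotonicity give
\[
(y'^{\,q-1}-y^{q-1})\bA_j(y,y')\leq H_j(y')-H_j(y).
\]
Summing along the grid lines, we get $\langle\nabla f^{q-1},F(f)\rangle\leq0$. For $N=\infty$, this term vanishes by the chain rule.

Let $\phi=|f|^{q/2}\operatorname{sign}f$. The Cauchy--Schwarz inequality on each edge, or the chain rule if $N=\infty$, gives $\langle\nabla f^{q-1},\nabla f\rangle\geq4(q-1)q^{-2}\|\nabla\phi\|^2$. Moreover, $(\phi(x)-\phi(x'))^2\geq c|f(x)-f(x')|^q$. By~\eqref{PN}, Jensen's inequality and $\int f=0$,
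\[
\|\nabla\phi\|^2\geq c\iint|f(x)-f(x')|^q\dd x\,\dd x'\geq c\|f\|_q^q.\qedhere
\]
\end{proof}

\end{document}
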